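# Two short proofs that the residue field can be an infinite syzygy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Lyle answered a question of Iyengar by constructing one-dimensional rings $R(q)$ over which the residue field is an infinite syzygy. They deduce this from a general lifting criterion. We give short, independent proofs of both results at full strength. The coresolution over $R(q)$, with its Betti numbers, comes from iterating one lemma of linear algebra. The lifting criterion comes from iterating one mapping cone.

## 1. Introduction

Let $(R,\mathfrak m,k)$ be a commutative Noetherian ring that is either local or a positively graded $k$-algebra. In the graded case, ideals and complexes are graded, and $N\langle j\rangle_i=N_{i-j}$. The field $k$ is an *infinite (graded) syzygy* if there is a (graded) exact sequence
$$0\to k\to G^0\to G^1\to G^2\to\cdots$$
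in which every $G^i$ is free of finite rank. Iyengar asked whether this forces $R$ to be Artinian Gorenstein; see [MRS, LL].

### Known results

Miller, Rahmati and Striuli [MRS, Corollary 2.13] showed that a local ring of embedding dimension at most three over which $k$ is a third syzygy is Gorenstein. Liu and Lyle [LL] answered Iyengar's question negatively with the following two theorems.

**Theorem A** (Liu–Lyle). *Let $M$ be a nonzero ideal of $R$ of finite length. Put $B=R/\operatorname{ann}_R(M)$, and let $K$ be the minimal free resolution of $k$ over $B$. Suppose that $T$ is a complex of free $R$-modules with $B\otimes_RT\cong K$, and that the reduction maps*
$$\rho_i\colon H^i(\operatorname{Hom}_R(T,R))\to\operatorname{Ext}^i_B(k,B)$$
*are injective for $i\ge1$, while $\ker\rho_0$ has length one. Then $k$ is an infinite (graded) syzygy over $R$.*

This statement covers both the criterion in the introduction of [LL], which also assumes $\dim R>0$, and its more general form [LL, Theorem 3.2].

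**Theorem B** (Liu–Lyle). *Let $k$ be any field and let $q=(q_{ij})$ be an invertible symmetric $2\times2$ matrix over $k$. Then*
$$R(q)=k[u,v,x,y]/(ux,\ uy,\ vx,\ vy,\ x^2-q_{11}uv,\ xy-q_{12}uv,\ y^2-q_{22}uv)$$
*is a standard graded Koszul algebra of dimension one and depth zero. There is a minimal linear coresolution*
$$0\to k\langle2\rangle\to R(q)\to R(q)\langle-1\rangle^{\beta_1}\to R(q)\langle-2\rangle^{\beta_2}\to\cdots,
\qquad \sum_{n\ge0}\beta_nt^n=\frac{1+t}{1-t-3t^2+t^3}.$$

Localizing at $\mathfrak m$ gives a local counterexample.

The only previous proofs I know are those of [LL]. Their proof of Theorem A uses the Gulliksen–Schoeller theorem that $K$ is a DG algebra. From its products they build a twisted differential on the tensor product of $T$ with a tensor algebra. They then verify a Maurer–Cartan type identity, a change of basis, and a formula for connecting maps, all by calculations with words. For Theorem B they put a Clifford module structure on $\operatorname{Ext}_B(k,k)$, use it to construct $T$, compute the cohomology of its dual, and apply Theorem A. They obtain Koszulness from a classification theorem of Ahangari Maleki and Şega.

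### What is new

The rings and the statements are due to Liu and Lyle. What is new here is the proofs.

* **Theorem B is proved directly (§2).** Three conditions on a matrix of linear forms allow us to construct the next matrix of the coresolution, and the new matrix satisfies the same conditions. The construction uses only finite-dimensional linear algebra. It needs no lift, no Clifford module and no appeal to Theorem A. Koszulness follows from three colon computations.
* **Theorem A is proved by killing one cohomology class at a time (§3).** A suitable form of its hypothesis is preserved by a mapping cone. This removes the DG algebra structure and all the calculations with words.

The general method of killing classes successively is classical; compare [Ta]. From [LL] I keep the ideas of building a complex out of shifted copies of $T$ and of detecting classes by Matlis duality. The degree-by-degree check in Lemma 1 resembles the one in [LL, Proposition 4.4]. The Koszulness argument uses a Koszul filtration in the sense of Conca, Trung and Valla [CTV].

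The other results of [LL], such as the formula for lengths of Ext modules, are not needed for Theorems A and B and are not treated here.

## 2. Proof of Theorem B

Write $R=R(q)$ and $s=uv$. The element $s$ is killed by $x$ and $y$. It is also killed by $u$ and $v$, since it is a scalar multiple of one of $x^2,xy,y^2$. Hence $\mathfrak ms=0$, and the graded pieces of positive degree have the bases
$$R_1:\ u,v,x,y;\qquad R_2:\ u^2,v^2,s;\qquad R_j:\ u^j,v^j\quad(j\ge3).$$
Indeed, these elements span. They are independent in degree two because there are ten quadratic monomials and seven relations. They are independent in higher degrees because $R/(x,y)=k[u,v]/(uv)$. In particular, $R$ has dimension one and depth zero.

Since $q$ is invertible, $kx+ky$ has a basis $x',y'$ with
$$xx'=yy'=s,\qquad xy'=yx'=0.$$

### 2.1. Constructing the next matrix

In this section, tensor products are over $k$, and we write $rw$ for $r\otimes w$. Let $A$ and $W$ be finite-dimensional vector spaces. A matrix of linear forms is an $R$-linear map $d\colon R\otimes A\to R\otimes W$ of the form
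$$d=uU+vV+xX+yY,\qquad U,V,X,Y\in\operatorname{Hom}_k(A,W).$$
Call $d$ *good* if
$$\ker U\cap\ker V=0,\qquad \ker X\cap\ker Y=0,\qquad U(A)\cap V(A)=0.$$
Put $r(d)=\operatorname{rank}U+\operatorname{rank}V$.

**Lemma 1.** *For every good $d\colon R\otimes A\to R\otimes W$ there is a good $d'\colon R\otimes W\to R\otimes W'$ such that*
$$\ker d'=\operatorname{im}d+sW,\qquad sW'\subseteq\operatorname{im}d', \tag{1}$$
$$\dim W'=2\dim W-\dim A+r(d),\qquad r(d')=2\dim W-r(d). \tag{2}$$

*Proof.* Put $P=U(A)$ and $Q=V(A)$. The subspace
$$Z=uP\oplus vQ\oplus xW\oplus yW\ \subseteq\ R_1\otimes W$$
contains $d(A)$. Define $W'=Z/d(A)$, and write $[z]$ for the class of $z\in Z$.

By the first goodness condition, $d$ is injective on $A$ and $d(A)\cap(xW\oplus yW)=0$. By the second, $d(A)\cap(uP\oplus vQ)=0$. Thus $xW\oplus yW$ and $uP\oplus vQ$ both embed in $W'$. In particular, $\dim W'\ge2\dim W$.

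By the third condition, $P\oplus Q$ is naturally a subspace of $W/Q\oplus W/P$. The latter space has dimension at most $2\dim W\le\dim W'$. So the injection $P\oplus Q\to W'$ given by $(a,b)\mapsto[ua+vb]$ extends to an injection
$$\theta\colon W/Q\oplus W/P\longrightarrow W'.$$
Define $d'=uU'+vV'+xX'+yY'$ by
$$U'w=\theta(0,w),\qquad V'w=\theta(w,0),\qquad X'w=[x'w],\qquad Y'w=[y'w].$$
Then $\ker U'=P$ and $\ker V'=Q$ meet in zero, $X'$ is injective, and the images of $U'$ and $V'$ meet in zero. So $d'$ is good, and (2) holds.

We prove (1) by examining $d'$ on each $R_j\otimes W$.

*Degree $j=0$.* Here $d'$ is injective, because $X'$ is.

*Degree $j=1$.* For $a,b\in W$ and $c\in xW\oplus yW$, the relations of $R$ give
$$d'(ua+vb+c)=u^2\,U'a+v^2\,V'b+s\,\bigl(V'a+U'b+[c]\bigr).$$
If this vanishes, then $a\in P$ and $b\in Q$, so the kernel lies in $Z$. On $Z$ the formula reads
$$d'(z)=s[z].$$
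Hence the kernel is $d(A)$, and $sW'\subseteq\operatorname{im}d'$. In particular $d'd=0$. Also $d'(sW)=0$, so $\operatorname{im}d+sW\subseteq\ker d'$.

*Degrees $j\ge2$.* Modulo $sW$, every element has the form $u^ja+v^jb$. Its image under $d'$ is $u^{j+1}U'a+v^{j+1}V'b$. If this vanishes, then $a=Ua_0$ and $b=Vb_0$ for some $a_0,b_0\in A$. Therefore
$$u^ja+v^jb\equiv d(u^{j-1}a_0+v^{j-1}b_0)\pmod{sW}.\qquad\square$$

### 2.2. The coresolution and its Betti numbers

Put $W_{-1}=0$ and $W_0=k$. The zero map $d^{-1}\colon0\to R$ is good. Iterating Lemma 1 gives matrices of linear forms
$$d^n\colon R\otimes W_n\to R\otimes W_{n+1}\qquad(n\ge0).$$
By (1),
$$\ker d^0=ks\cong k\langle2\rangle,\qquad \ker d^n=\operatorname{im}d^{n-1}+sW_n=\operatorname{im}d^{n-1}\quad(n\ge1).$$
With $W_n$ placed in internal degree $-n$, this is the required minimal linear coresolution. This already answers Iyengar's question.

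Put $\beta(t)=\sum_{n\ge0}(\dim W_n)t^n$ and $r(t)=\sum_{n\ge0}r(d^{n-1})t^n$. The equations (2) say that
$$(1-t)^2\beta(t)=1+t\,r(t),\qquad(1+t)\,r(t)=2t\,\beta(t).$$
Eliminating $r(t)$ gives
$$\beta(t)=\frac{1+t}{(1-t)^2(1+t)-2t^2}=\frac{1+t}{1-t-3t^2+t^3}.$$

For example, when $q$ is the identity matrix, one may take
$$d^0=\begin{pmatrix}u+x\\ v+y\end{pmatrix},\qquad
d^1=\begin{pmatrix}y&v-x&0&0&x\\0&0&x&u-y&-y\end{pmatrix}^{\mathsf T}.$$

### 2.3. Koszulness

Let $\mathcal I$ consist of the zero ideal and all ideals generated by a nonzero subspace of $kx+ky$ together with a subset of $\{u,v\}$. Every nonzero $I\in\mathcal I$ contains $s$, because $q$ is invertible.

We claim that each nonzero $I\in\mathcal I$ can be written as $J+(f)$, where $f\notin J$ is a linear form and both $J$ and $(J:f)$ belong to $\mathcal I$.

* If $u$ is among the generators of $I$, take $f=u$ and obtain $J$ by omitting it. Then $(J:u)=(x,y,v)$. Indeed, $u\cdot(x,y,v)=ks\subseteq J$, and $(x,y,v)$ is a prime ideal containing $J$ but not $u$. The case of $v$ is symmetric.
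* If $I=(x,y)$, take $J=(x)$ and $f=y$. Then $(J:y)=\mathfrak m$, since $\mathfrak my=ks$.
* If $I=(f)$ with $0\ne f\in kx+ky$, take $J=0$. Choose $0\ne h\in kx+ky$ with $hf=0$. Then $(0:f)\supseteq(h,u,v)$. Equality holds because $R/(h,u,v)$ and $Rf=kf\oplus ks$ both have length two.

This proves the claim. The exact sequence $0\to(R/(J:f))\langle1\rangle\to R/J\to R/I\to0$ now gives an exact sequence
$$\operatorname{Tor}^R_i(R/J,k)\to\operatorname{Tor}^R_i(R/I,k)\to\operatorname{Tor}^R_{i-1}(R/(J:f),k)\langle1\rangle.$$
By induction on $i$, and for fixed $i$ on $\dim_kI_1$, the module $\operatorname{Tor}^R_i(R/I,k)$ is concentrated in degree $i$ for every $I\in\mathcal I$. Taking $I=\mathfrak m$ shows that $R$ is Koszul. This completes the proof of Theorem B. $\square$

## 3. Proof of Theorem A

We use two textbook facts.

**(Q)** If $C$ is a complex of free modules with $C_i=0$ for $i\ll0$, then $C\otimes-$ and $\operatorname{Hom}(C,-)$ preserve quasi-isomorphisms. In particular, a quasi-isomorphism induces a bijection on homotopy classes of chain maps out of $C$. See [Av, §1].

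**(M)** Let $E$ be the injective hull of the residue field of an Artinian local ring $B$. Then $\operatorname{End}_B(E)=B$, and every nonzero element of a $B$-module has nonzero image under some homomorphism to $E$. See [BH, §3.2].

Assume the hypotheses of Theorem A. We write the proof in the local case and give the changes for the graded case at the end.

The ring $B$ is Artinian, since $M$ has finite length. Also $M\subseteq\mathfrak m$, since otherwise $B=R$ and $\rho_0$ would be injective. For a complex $F$ of free $R$-modules, put $\overline F=B\otimes_RF$ and $F^*=\operatorname{Hom}_R(F,R)$. Let
$$\rho_F\colon H(F^*)\to H(\operatorname{Hom}_B(\overline F,B))$$
be the reduction map on total cohomology.

Call a complex $F=(\cdots\to F_1\to F_0=R\to0)$ of finite free $R$-modules *admissible* if

* **(a)** $\overline F$ is isomorphic to a finite direct sum of shifts of $K$, and
* **(b)** $\ker\rho_F$ has length at most one.

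By hypothesis, $T$ is admissible.

Let $F$ be admissible. By (b), each $H^n(F^*)$ has finite length. By (a), the differential of $F$ has entries in $\mathfrak m$, so $\operatorname{soc}R\subseteq R=F_0^*$ consists of cocycles. These cocycles annihilate $M$ and therefore reduce to zero. Thus $0\ne\operatorname{soc}M\subseteq\operatorname{soc}R\subseteq\ker\rho_F$, and (b) gives
$$\ker\rho_F=\operatorname{soc}R=\operatorname{soc}M\cong k,\quad\text{in cohomological degree }0. \tag{3}$$

It follows that $M$ embeds in $E$. If $M\ne E$, then by (M) some nonzero endomorphism of $E$ kills $M$. This endomorphism is multiplication by a nonzero element of $B$, contradicting the definition of $B$. So $M\cong E$.

By (3), our task is to kill all cohomology outside $\ker\rho_F$. The next lemma supplies the maps whose cones do this. We write $\Sigma$ for the homological shift.

**Lemma 2.** *Let $F$ be admissible and let $z\in MF_n$ be a cycle. There is a chain map $g\colon\Sigma^nT\to F$ such that $g(1)$ is homologous to $z$ and $\overline g$ is null-homotopic. Here $1\in T_0=R$.*

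*Proof.* By (a), there is a quasi-isomorphism $\varepsilon\colon\overline F\to N$, where $N$ is a direct sum of shifts of $k$. Let $L$ be a free resolution of $M$ over $B$. By (Q), we have quasi-isomorphisms
$$MF=M\otimes_B\overline F\ \xleftarrow{\ \simeq\ }\ L\otimes_B\overline F\ \xrightarrow{\ \simeq\ }\ L\otimes_BN.$$
The last complex is killed by $\mathfrak m$. So each of its $n$-cycles is the image of $1$ under a chain map $\Sigma^nK\to\Sigma^nk\to L\otimes_BN$. Apply this to a cycle representing the class that corresponds to $[z]$. By (Q), we obtain a chain map $\Sigma^nK\to MF$ sending $1$ to a cycle homologous to $z$. Let $g$ be the composite
$$\Sigma^nT\to\Sigma^nK\to MF\subseteq F.$$
The image of $g$ lies in $\mathfrak mF$, so $\varepsilon\overline g=0$. By (Q), $\overline g$ is null-homotopic. $\square$

**Lemma 3.** *Let $F$ be admissible, and suppose that $\rho_F$ is nonzero on $H^n(F^*)$. Then $F$ is a subcomplex of an admissible complex $F'$ such that $F'_i=F_i$ for $i\le n$ and*
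$$\operatorname{length}H^n(F'^*)<\operatorname{length}H^n(F^*).$$

*Proof.* Choose a cocycle $\varphi\colon F_n\to R$ whose reduction $\overline\varphi$ is not a coboundary. Since $M\cong E$, fact (M) gives a $B$-linear map $\operatorname{Hom}_B(\overline F_n,B)\to M$ that kills the coboundaries but not $\overline\varphi$. As $\overline F_n$ is finite free, this map is evaluation at an element $z\in M\otimes_B\overline F_n=MF_n$. Killing the coboundaries means that every coordinate of the differential of $z$ is zero. So $z$ is a cycle with $\varphi(z)\ne0$.

Take $g$ from Lemma 2. The class $g^*[\varphi]\in H^0(T^*)\subseteq R$ is the nonzero element $\varphi(g(1))=\varphi(z)$. It lies in $\ker\rho_T$ because $\overline g$ is null-homotopic. Since $\ker\rho_T$ has length one,
$$\ker\rho_T\subseteq\operatorname{im}g^*. \tag{4}$$

Let $F'$ be the mapping cone of $g$. The degreewise split exact sequence
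$$0\to F\xrightarrow{\ j\ }F'\xrightarrow{\ p\ }\Sigma^{n+1}T\to0 \tag{5}$$
shows that $F'_i=F_i$ for $i\le n$. It also gives exact sequences
$$H^{i-1}(F^*)\xrightarrow{g^*}H^{i-n-1}(T^*)\xrightarrow{p^*}H^i(F'^*)\xrightarrow{j^*}H^i(F^*)\xrightarrow{g^*}H^{i-n}(T^*).$$
For $i=n$, this identifies $H^n(F'^*)$ with the kernel of $g^*$ on $H^n(F^*)$. That kernel does not contain $[\varphi]$, so the length drops.

It remains to show that $F'$ is admissible. Since $\overline g$ is null-homotopic, the reduction of (5) splits as a sequence of complexes. This proves (a), and shows that $\overline p^{\,*}$ is injective on cohomology.

For (b), we show that $j^*$ embeds $\ker\rho_{F'}$ in $\ker\rho_F$. Suppose that $\alpha\in\ker\rho_{F'}$ and $j^*\alpha=0$. Write $\alpha=p^*\gamma$. Then
$$\overline p^{\,*}\rho_T(\gamma)=\rho_{F'}(\alpha)=0,$$
so $\gamma\in\ker\rho_T$. By (4), $\gamma\in\operatorname{im}g^*=\ker p^*$. Hence $\alpha=0$. $\square$

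**Proof of Theorem A.** Start with $F=T$. For $n=0,1,2,\dots$ in turn, apply Lemma 3 until $\rho_F$ vanishes on $H^n(F^*)$. Each stage ends after finitely many steps, because $H^n(F^*)$ has finite length. By (3), at the end of stage $n$ we have
$$H^n(F^*)\cong\begin{cases}k&\text{if }n=0,\\0&\text{if }n\ge1.\end{cases}$$
Later stages leave the complex unchanged in degrees at most $n+1$, so they do not change $H^n(F^*)$. The union of these complexes is therefore a complex of finite free modules whose dual is a minimal free coresolution of $k$.

In the graded case, allow internal as well as homological shifts in (a). In Lemma 3, choose $\varphi$ homogeneous, and replace $z$ by a homogeneous component on which $\varphi$ is nonzero. In Lemma 2, use a graded resolution $L$, and replace $T$, $K$ and $k$ by their internal shifts by $\deg z$. Fact (Q) holds equally for graded complexes, so $g$ has internal degree zero and each cone is graded. We obtain a graded coresolution of $\operatorname{soc}R$, and an internal shift of it is a graded coresolution of $k$. $\square$
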